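\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Homeo}{\mathrm{Homeo}_+(\mathbb{R})}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Right triangles and twist knots]{Right triangles and left-orderable Dehn surgery on twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hakamata and Teragaito: surgery on a hyperbolic twist knot along any slope in $[0,4]$ produces a manifold with left-orderable fundamental group. The slopes in $(0,4)$ come from rotations about the vertices of a hyperbolic right triangle, and the slope $4$ from an explicit action on the real line.
\end{abstract}

\maketitle

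\section{Introduction}

A \textit{left-ordering\/} of a group is a strict total ordering preserved by all left translations, and a non-trivial group which has one is called \textit{left-orderable}. A conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that, among irreducible rational homology $3$-spheres, left-orderability of the fundamental group fails exactly for the $L$-spaces of \cite{OS}. No non-trivial surgery on a hyperbolic twist knot is an $L$-space, so these knots are a natural test. For the figure-eight knot, left-orderability was proved for the slopes in $(-4,4)$ in \cite{BGW}, building on work of Khoi \cite{Kh}, and for the slopes $\pm4$ by Clay, Lidman and Watson \cite{CLW}.

Let $K_n$ be the twist knot with a left-handed clasp and $n$ full twists, indexed so that $K_1$ is the figure-eight knot and $K_{-1}$ is the right-handed trefoil. It is hyperbolic precisely when $n\ne0,-1$. The aim of this note is to give a simpler proof of the following result.

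\begin{theorem}[Hakamata--Teragaito \cite{HT1}]\label{thm:main}
Let $n\ne0,-1$, and let $r$ be a rational number with $0\le r\le4$. Then the manifold $M_n(r)$ obtained by $r$-surgery on $K_n$ has left-orderable fundamental group.
\end{theorem}

For the mirror images, the interval becomes $[-4,0]$.

For $0<r<4$, the proof in \cite{HT1} locates real roots of the Riley polynomial \cite{R}, computes the matrix of the longitude, and lifts the representations to $\widetilde{SL_2(\mathbb{R})}$, controlling the lift by Wood's inequality \cite{W}. Tran \cite{Tr1,Tr2} parametrized such roots explicitly by Chebyshev identities, with a separate calculation for each sign of $n$. His papers and \cite{HT2} also reach further slopes and knots, which we do not consider. For $r=4$, these arguments quote \cite{CLW} and Teragaito \cite{Te}. The latter rests on Navas's orderings of torus knot groups \cite{N} and the amalgamation theorem of Bludov and Glass \cite{BG}.

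We keep the strategy of \cite{BGW,HT1}, which is to follow the slope along a path of real representations and then apply the criterion of Boyer, Rolfsen and Wiest \cite{BRW}. The simplification lies in the description of the path. We write the generators in terms of two commuting rotations and a half-turn. Riley's equation is then replaced by the linear equation
\[
|2n|\,\alpha+|2n+1|\,\beta=\pi
\]
between the acute angles of a hyperbolic right triangle. The slopes $0$ and $4$ are sent to commutators of rotations through $2\beta$ and $2\alpha$, respectively, and they arise as limits when one of the angles shrinks to zero. All values of $n$ are treated at once. The lifting and the slope $4$ are handled directly. Besides classical facts on two-bridge links, we quote only the criterion of \cite{BRW} and the irreducibility of $M_n(r)$, both of which the earlier proofs also use.

\section{Knot group and representations}

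From now on, $n\ne0,-1$ is fixed, and $G$ denotes the group of $K_n$. We write $[\gamma,\gamma']=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$. The presentation below is the one used in \cite{HT1}. We derive it in order to obtain convenient words for the slopes $0$ and $4$.

\begin{lemma}\label{lem:group}
We have
\[
G=\langle x,y\mid w^nx=yw^n\rangle,\qquad w=x(xy)^{-1}y.
\]
Here $x$ is a meridian, and there is a longitude $\mathcal{L}$ commuting with $x$ such that $x^p\mathcal{L}^q$ represents the slope $p/q$. With $a=w^nx$ and $b=xy$, it satisfies
\begin{equation}\label{eq:words}
\mathcal{L}=[x^{-1}y,\,w^{-n}],\qquad x^4\mathcal{L}=ba^{-1}ba.
\end{equation}
\end{lemma}

\begin{proof}
The Whitehead link is the two-bridge link $\mathfrak{b}(8,3)$. By its Schubert normal form (see \cite[Chapter 12]{BZ}), its group is $\langle x,m\mid mw=wm\rangle$, where $m$ and $x$ are meridians of the two components, with respective preferred longitudes
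\[
w=xmx^{-1}m^{-1}x^{-1}mxm^{-1},\qquad
\mathcal{L}=mxm^{-1}x^{-1}m^{-1}xmx^{-1}.
\]
If $y=mxm^{-1}$, then $w=x(xy)^{-1}y$. Twisting $n$ times along the first component turns the second into a twist knot and adds the relation $m=w^n$. This gives the stated presentation. As the linking number is zero, $\mathcal{L}$ remains a preferred longitude. Using $mx=ym$, we obtain
\begin{align*}
\mathcal{L}&=x^{-1}\mathcal{L}x=x^{-1}y\,(x^{-1}m^{-1})\,xm=[x^{-1}y,\,m^{-1}],\\
x^4\mathcal{L}&=x\mathcal{L}x^3=xy\,(mx)^{-1}\,x(mx)x=ba^{-1}ba.
\end{align*}

The sign conventions are independent of $n$, so they can be checked at $n=-1$. There the relation reads $xyx=yxy$, so the knot is a trefoil. We take the mirror image of the link for which it is right-handed, and then the family is $K_n$. Moreover, $a=y^{-1}xy$ when $n=-1$, so that $x^6\mathcal{L}=x^2yx^2y=(xy)^3$ is central. It therefore represents the slope of the Seifert fiber of the right-handed trefoil, which is $+6$.
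\end{proof}

For $0<s<1$, put
\[
\alpha=\frac{(1-s)\pi}{|2n|},\qquad \beta=\frac{s\pi}{|2n+1|}.
\]
Since $n\ne0,-1$, we have $2\alpha+3\beta\le\pi$, and hence $\cot\alpha\ge\tan\frac{3\beta}{2}\ge\frac32\tan\beta$. So we can define $d>0$ by
\begin{equation}\label{eq:d}
\cosh d=\cot\alpha\cot\beta\ \ge\ \tfrac32 .
\end{equation}
Consider the matrices
\[
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
k=\begin{pmatrix}0&e^{d/2}\\-e^{-d/2}&0\end{pmatrix}.
\]
In the upper half-plane, $R(\theta)$ is the rotation through $2\theta$ about $i$, and $k$ is the half-turn exchanging $i$ and $e^di$. A bar will denote conjugation by $k$. Thus
\[
\bar R(\theta)=\begin{pmatrix}\cos\theta&e^d\sin\theta\\-e^{-d}\sin\theta&\cos\theta\end{pmatrix}.
\]
Let $u=R(\alpha)$ and $v=R(\beta)$. In $PSL_2(\mathbb{R})$ we have
\begin{equation}\label{eq:rel}
k^2=1,\qquad uv=vu,\qquad u^{2n}v^{2n+1}=1,\qquad (\bar uv)^2=1.
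\end{equation}
The third relation holds because $2n\alpha+(2n+1)\beta=\pm\pi$, and the fourth because
\[
\tr(\bar uv)=2\cos\alpha\cos\beta-2\cosh d\,\sin\alpha\sin\beta=0.
\]

\begin{remark}
By (\ref{eq:d}), $d$ is the hypotenuse of the hyperbolic right triangle with acute angles $\alpha$ and $\beta$. The last relation of (\ref{eq:rel}) is the classical fact that the rotations through $2\alpha$ and $2\beta$ about the acute vertices compose to the half-turn about the third vertex.
\end{remark}

\begin{proposition}\label{prop:rep}
There is a representation $\rho_s:G\to PSL_2(\mathbb{R})$ with
\[
\rho_s(x)=uvk,\qquad \rho_s(y)=ukv.
\]
It satisfies $\rho_s(w^n)=v^{-1}$, $\rho_s(a)=uk$ and $\rho_s(b)=u\bar u^{-1}$.
\end{proposition}

\begin{proof}
By (\ref{eq:rel}), the word $b=xy$ is sent to $uv\bar uv=u\bar u^{-1}$. So $w=xb^{-1}y$ is sent to
\[
uvk\cdot\bar uu^{-1}\cdot ukv=uv(k\bar uk)v=u^2v^2,
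\]
and $w^n$ to $v^{-1}$. Both $w^nx$ and $yw^n$ are therefore sent to $uk$.
\end{proof}

\section{Longitudes and limits}

Define $\xi,\eta>0$ by
\begin{equation}\label{eq:xieta}
\sinh\xi=\sin^2\beta\,\sinh d,\qquad \sinh\eta=\sin^2\alpha\,\sinh d.
\end{equation}

\begin{lemma}\label{lem:length}
The elements $\rho_s(\mathcal{L})$ and $\rho_s(x^4\mathcal{L})$ are hyperbolic, with translation lengths $4\xi$ and $4\eta$, respectively.
\end{lemma}

\begin{proof}
Since $\rho_s(x^{-1}y)=\bar v^{-1}v$, Proposition \ref{prop:rep} and (\ref{eq:words}) give
\[
\rho_s(\mathcal{L})=[\bar v^{-1}v,v]=[v,\bar v^{-1}]^{-1},\qquad
\rho_s(x^4\mathcal{L})=u\bar u^{-1}\cdot k\bar u^{-1}uk=[u,\bar u^{-1}].
\]
For $P=R(\theta)$ and $Q=\bar R(-\theta)$, the matrix $PQ-QP$ is diagonal with entries $\mp2\sin^2\theta\sinh d$. Hence
\[
\tr[P,Q]=2-\det(PQ-QP)=2+4\sin^4\theta\,\sinh^2d.
\]
This equals $2\cosh2\xi$ for $\theta=\beta$, and $2\cosh2\eta$ for $\theta=\alpha$. An element of trace $2\cosh(\ell/2)$ with $\ell>0$ is hyperbolic with translation length $\ell$.
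\end{proof}

The element $\rho_s(x)$ is non-trivial, since $x$ normally generates $G$, and it commutes with the hyperbolic element $\rho_s(\mathcal{L})$. So it is hyperbolic with the same axis. In the one-parameter group of translations along this axis, we can write
\begin{equation}\label{eq:g}
\rho_s(\mathcal{L})=\rho_s(x)^{-g(s)}
\end{equation}
for a unique real number $g(s)$. The oriented axis and the translation length depend continuously on a hyperbolic element, so $g:(0,1)\to\mathbb{R}$ is continuous.

\begin{proposition}\label{prop:image}
The function $g$ takes every value in $(0,4)$.
\end{proposition}

\begin{proof}
We have $\rho_s(x^4\mathcal{L})=\rho_s(x)^{4-g(s)}$, so Lemma \ref{lem:length} shows that
\begin{equation}\label{eq:ratio}
\frac{|g(s)|}{|4-g(s)|}=\frac{\xi}{\eta}.
\end{equation}
By (\ref{eq:d}), $1<\sinh d<1/(\sin\alpha\sin\beta)$. Hence (\ref{eq:xieta}) gives
\[
\sin^2\beta<\sinh\xi<\frac{\sin\beta}{\sin\alpha},\qquad
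\sin^2\alpha<\sinh\eta<\frac{\sin\alpha}{\sin\beta}.
\]
As $s\to0$, we have $\sin\beta\to0$, while $\sin\alpha$ has a positive limit. Thus $\xi/\eta\to0$, and $g(s)\to0$ by (\ref{eq:ratio}). As $s\to1$, the roles of $\alpha$ and $\beta$ are exchanged, so $\eta/\xi\to0$ and $g(s)\to4$. The intermediate value theorem finishes the proof.
\end{proof}

\section{Actions on the real line}

Let $\Homeo$ be the group of increasing homeomorphisms of $\mathbb{R}$. We first lift $\rho_s$ to this group, as in \cite{BGW,HT1,Kh}. Because $\rho_s(w^n)$ is a rotation, this can be done by hand.

\begin{proposition}\label{prop:lift}
If $0<p/q<4$, then there is a non-trivial homomorphism $G\to\Homeo$ which kills $x^p\mathcal{L}^q$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:image}, there is an $s$ with $g(s)=p/q$, and then $\rho_s(x^p\mathcal{L}^q)=1$ by (\ref{eq:g}). Identify the circle at infinity with $\mathbb{R}/\mathbb{Z}$ so that the rotations about $i$ act by translations. Each element of $PSL_2(\mathbb{R})$ has lifts in $\Homeo$. These commute with the integer translations, and any two of them differ by such a translation.

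Choose a lift $X$ of $\rho_s(x)$ and a lift $V(t)=t+\delta$ of $\rho_s(w^n)=v^{-1}$. Then $Y=VXV^{-1}$ lifts $\rho_s(y)$. If $W=X(XY)^{-1}Y$, then $W^n$ also lifts $v^{-1}$, so $W^nXW^{-n}=VXV^{-1}=Y$. Hence $x\mapsto X$, $y\mapsto Y$ defines a lift $\tilde\rho:G\to\Homeo$ of $\rho_s$, which is non-trivial since $\rho_s$ is. By (\ref{eq:words}),
\[
\tilde\rho(\mathcal{L})=CV^{-1}C^{-1}V,\qquad\text{where } C=X^{-1}Y.
\]

The function $\varphi(t)=C^{-1}(t)-t$ is continuous and periodic. The difference $\varphi(t+\delta)-\varphi(t)$ is non-positive at a maximum of $\varphi$ and non-negative at a minimum, so it vanishes at some $t_0$. This says that $C^{-1}V(t_0)=VC^{-1}(t_0)$, that is, $\tilde\rho(\mathcal{L})$ fixes $t_0$.

It follows that $t_0$ lies over an endpoint of the common axis of $\rho_s(\mathcal{L})$ and $\rho_s(x)$. Since $C$ does not depend on the choice of the lift $X$, we may choose $X$ to fix $t_0$ too. Then $\tilde\rho(x^p\mathcal{L}^q)$ is an integer translation with a fixed point, so it is the identity.
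\end{proof}

For the slope $4$, (\ref{eq:words}) asks for an action in which $a$ conjugates $b$ to its inverse. Our construction is guided by the splitting of $M_n(4)$ into a torus knot exterior and a twisted $I$-bundle over the Klein bottle \cite{CLW,Te}, and the relations (\ref{eq:four}) below are essentially those of \cite[Section 2]{Te}. The proof does not depend on these facts.

\begin{proposition}\label{prop:four}
There is a non-trivial homomorphism $G\to\Homeo$ which kills $x^4\mathcal{L}$.
\end{proposition}

\begin{proof}
Let $H(t)=t+1$ and $T(t)=t+1/(2n+1)$. Let $F\in\Homeo$ commute with $H$ and map $[0,\frac14]$ and $[\frac14,1]$ affinely onto $[\frac14,1]$ and $[1,\frac54]$, respectively. Then $F^2=H=T^{2n+1}$. Put $B=FT^{-n}$.

Over one period, $F(t)-t$ increases linearly from $\frac14$ to $\frac34$ and then decreases linearly to $\frac14$. So it crosses the value $n/(2n+1)\in[\frac13,\frac23]$ exactly twice. Thus the fixed points of $B$ cut $\mathbb{R}$ into consecutive closed intervals $I_j$ $(j\in\mathbb{Z})$ with $H(I_j)=I_{j+2}$, and $B$ moves the interior points of $I_0$ and of $I_1$ in opposite directions. Hence there is an increasing homeomorphism $A_0:I_0\to I_1$ with $A_0B=B^{-1}A_0$. Indeed, map a fundamental interval of $B|_{I_0}$ increasingly onto one of $B^{-1}|_{I_1}$, and extend equivariantly.

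The map $E=B^{-1}H$ commutes with $B$ and sends $I_j$ to $I_{j+2}$. Define
\[
A=E^jA_0E^{-j}\ \text{ on } I_{2j},\qquad
A=E^{j+1}A_0^{-1}E^{-j}\ \text{ on } I_{2j+1}.
\]
Then $A$ maps each $I_j$ increasingly onto $I_{j+1}$, so $A\in\Homeo$. By construction, $AB=B^{-1}A$ and $A^2=E$. Altogether,
\begin{equation}\label{eq:four}
ABA^{-1}=B^{-1},\qquad BA^2=(BT^n)^2=T^{2n+1}.
\end{equation}
In particular, $A^2=T^nBT^n$ and $AB^{-1}A=T^{2n+1}$.

Now send $x$ to $T^{-n}A$ and $y$ to $AT^{-n}$. Then $b=xy$ is sent to $B$, and $w=xb^{-1}y$ to $T^{-n}AB^{-1}AT^{-n}=T\ne1$. So both $a=w^nx$ and $yw^n$ are sent to $A$, and we obtain a non-trivial homomorphism on $G$. By (\ref{eq:words}), it sends $x^4\mathcal{L}$ to $BA^{-1}BA=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the following two published results.
\begin{itemize}
\item[(1)] Every Dehn surgery on a two-bridge knot which is not a torus knot gives an irreducible manifold (Hatcher and Thurston \cite{HaT}).
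\item[(2)] If the fundamental group of a compact, connected, orientable, irreducible $3$-manifold has a non-trivial homomorphism to a left-orderable group, then it is left-orderable (Boyer, Rolfsen and Wiest \cite[Theorem 1.1]{BRW}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $r=p/q$ in lowest terms, so that $\pi_1(M_n(r))$ is the quotient of $G$ by the normal closure of $x^p\mathcal{L}^q$. This group has a non-trivial homomorphism to $\Homeo$. For $r=0$, let $H_1(M_n(0))\cong\mathbb{Z}$ act by translations. For $0<r<4$ use Proposition \ref{prop:lift}, and for $r=4$ use Proposition \ref{prop:four}.

The group $\Homeo$ is left-orderable: enumerate $\mathbb{Q}$, and compare two homeomorphisms at the first rational number where they differ. Since $M_n(r)$ is irreducible by (1), the theorem follows from (2).
\end{proof}

\end{document}
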